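\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\av}{\mathbb{E}}

\title{Upper bounds on the band-center exponent of the two-dimensional
off-diagonal Anderson model on bipartite lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study independent random hopping on the square and honeycomb lattices.
We prove that the localization length at imaginary energy $i\eta$ is at most
$\eta^{-\nu_*-o(1)}$, with $\nu_*<1$ at every disorder strength and
$\nu_*\le C/w$ for logarithmic disorder of width $w$. For real energies it
follows that, in an $M\times M$ sample, the levels near the band center which
are sensitive to the boundary conditions lie within $|E|\le M^{-1/\nu_*+o(1)}$.
\end{abstract}

\noindent Keywords: localization, off-diagonal disorder, critical exponents,
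chiral symmetry

\section{Introduction}

According to the scaling theory \cite{AALR} of Anderson localization
\cite{And}, arbitrarily weak potential disorder localizes non-interacting
electrons in 2D. A proof of pure point spectrum for uniform diagonal disorder
has recently been announced \cite{OAI}. Purely off-diagonal disorder on a
bipartite lattice behaves differently. Such a model belongs to a chiral
universality class, and its localization length is expected to diverge at
$E=0$ \cite{GW,Gade}.

The form of the divergence has been debated for a long time. The
renormalization group (RG) analysis of Ref.~\cite{FC} gives a non-universal
power law
\begin{equation}\label{power}
 \xi(E)\propto |E|^{-\nu}
\end{equation}
at intermediate energies, which crosses over to
\begin{equation}\label{gade}
 \ln\xi(E)\propto\bigl|\ln|E|\bigr|^{1/2}
\end{equation}
closer to the band center. Motrunich, Damle and Huse \cite{MDH} related the
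low-energy states to the extrema of a random gauge surface and argued that the
power $1/2$ should be $2/3$; see also Ref.~\cite{MRF}.

Eilmes and R\"omer \cite{ER02,ER04} studied square and honeycomb lattices by
the transfer-matrix method (TMM) and finite-size scaling (FSS). Their data fit
Eq.~(\ref{power}), in one case down to $E=2\times10^{-8}$, with exponents
between $0.2$ and $0.6$ that decrease with growing disorder. Later simulations
\cite{MS} favored Eq.~(\ref{gade}). All these results rest on fits or on
non-rigorous field theory. The only proven upper bound we know of near the band
center is the Combes--Thomas estimate \cite{CT}, $\xi(i\eta)\le C/\eta$ for
bounded hopping. It corresponds to $\nu\le1$, does not use the disorder, and is
saturated by the clean lattices.

Here we prove that the exponent is strictly below $1$ for all three
distributions of Ref.~\cite{ER02}, however weak the disorder, and that it tends
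to zero at least as fast as $1/w$ for logarithmic disorder of width $w$. The
bounds hold down to $E=0$ and uniformly in the system size. They apply to the
localization length at complex energy and to the window of real energies in
which levels respond to the boundary conditions. They do not decide between
Eqs.~(\ref{power}) and (\ref{gade}).

The physical mechanism is the gauge surface of Ref.~\cite{MDH}. We deform this
surface by shifts of Mermin--Wagner type \cite{Pf}, as has been done for
hyperbolic sigma models \cite{KP,Sab}, and we handle non-smooth distributions
by a dilute percolation, following Ref.~\cite{ISV}. The new step is an
inequality which bounds the mean current through a bond by the mean absorption
near it.

\section{Estimates of the localization lengths and the critical exponents}

\subsection{Hamiltonian and disorder distributions}

We consider
\begin{equation}
 H=\sum_{e=\langle u,v\rangle}t_e\bigl(|u\rangle\langle v|+|v\rangle\langle u|\bigr),
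 \qquad G(z)=(H-z)^{-1},
\end{equation}
on an arbitrary finite subgraph of the square or honeycomb lattice, with bonds
of length $1$. Variables $t_e$ are attached to all bonds of the lattice, and
$H$ uses those in the subgraph. They are real, independent and identically
distributed, with a piecewise continuous density and $\av|t|<\infty$. This
includes the distributions of Ref.~\cite{ER02}:
\begin{enumerate}
\item $t$ uniform on $[c-w/2,c+w/2]$;
\item $t$ Gaussian with mean $c$ and variance $\sigma^2$;
\item $\ln t$ uniform on $[-w/2,w/2]$.
\end{enumerate}

A \emph{splitting} $(\delta,q)$ is a way of generating $t$ as follows. With
probability $\delta$ the bond is \emph{frozen}, and $t$ is drawn from some
distribution. Otherwise the bond is \emph{active} and $t=t^0e^{\omega}$. Here
$t^0$ is a bounded random variable, and $\omega$ is independent of $t^0$ with
density $q=e^{-V}$ on a bounded interval $(\omega_-,\omega_+)$, where
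\begin{equation}\label{V}
 V(\omega)=U(\omega)+\frac{\beta}{\omega-\omega_-}+\frac{\beta}{\omega_+-\omega},
 \qquad \beta>0,\quad U\in C^3[\omega_-,\omega_+].
\end{equation}
Then $V'$ and $V''$ have all moments, $\av V'=0$, and
$I=\av V'^2=\av V''$ is the Fisher information of $q$.

Splittings exist for every small $\delta>0$. For each sign of $t$, approximate
the density of $\ln|t|$ from below by a step function with finitely many steps
of equal length. Under each step put a multiple of a translate of one density
(\ref{V}), with constant $U$ and small $\beta$.

Fix a splitting with $0<\delta\le\delta_0$ and define
\begin{equation}\label{nustar}
 g=\frac{1}{2\pi\kappa I\,(1+C_0\sqrt\delta)^2},\qquad
 \nu_*=\begin{cases}1/(1+g),& g\le1,\\[2pt] 1/(2\sqrt g),& g\ge1.\end{cases}
\end{equation}
Here $\kappa=1$ for the square lattice and $\kappa=1/\sqrt3$ for the honeycomb
lattice. The absolute constants $C_0$ and $\delta_0$ are fixed in
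Lemma~\ref{profile}.

\subsection{Two deterministic estimates}

Fix a source site $o$. Let $(-1)^u$ be $+1$ on the sublattice of $o$ and $-1$
on the other one. The matrix $D_{uv}=(-1)^uH_{uv}$ is real and antisymmetric.
For any positive diagonal matrix $m$, the inverse $R=(m+D)^{-1}$ satisfies
\begin{equation}\label{ward}
 R_{vu}=(-1)^{u+v}R_{uv},\qquad \sum_v m_vR_{uv}^2=R_{uu}>0 .
\end{equation}
The second identity follows from $R+R^{T}=2RmR^{T}$.

Now take $m=\eta>0$. Multiplying the basis vectors of one sublattice by $i$
shows that $|R_{uv}|=|G_{uv}(i\eta)|\le1/\eta$. We write
\begin{equation}
 \psi_u=R_{uo},\quad d_u=R_{uu},\quad p_u=\eta\psi_u^2,\quad
 Q_u(\theta)=\frac{\psi_u^2}{\max(e^{2\theta},d_u)} .
\end{equation}
The quantity $p_u$ is the absorption at $u$. The truncated intensity
$Q_u(\theta)$ is non-increasing in $\theta$, and $Q_u\le1/\eta$ by
Eq.~(\ref{ward}).

The first lemma says that a gauge transformation which favors a site cannot
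remove the intensity there without causing absorption.

\begin{lemma}\label{gauge}
Let $0\le f\le1$ with $f_x=1$ and $f_o=0$, and put $\phi_u=(-1)^{u+x}f_u$. Let
$T^h$ replace each $t_{uv}$ by $e^{-h(\phi_u+\phi_v)}t_{uv}$, and let
$W=\sum_{u:f_u>0}p_u$. For all real $\theta$ and all $h\ge0$,
\begin{equation}
 Q_x(\theta)\le2\,Q_x(\theta+h)\circ T^h+8h\int_0^hW\circ T^{h'}\,dh' .
\end{equation}
\end{lemma}

\begin{proof}
We have $R\circ T^h=e^{h\phi}\tilde Re^{h\phi}$, where $\tilde R=(m+D)^{-1}$
and $m=\eta e^{2h\phi}$. Put $\tilde\psi_u=\tilde R_{uo}$ and
$\tilde d_x=\tilde R_{xx}$, so that $m_u\tilde\psi_u^2=p_u\circ T^h$. Since
$\partial_h\tilde R=-2\tilde R\phi m\tilde R$, Eq.~(\ref{ward}) and the
Cauchy--Schwarz inequality give
\[
 \partial_h\tilde d_x=-2\sum_uf_um_u\tilde R_{xu}^2\le0,\qquad
 |\partial_h\tilde\psi_x|\le2\bigl(\tilde d_x\,W\circ T^h\bigr)^{1/2}.
\]
Therefore
\[
 |\psi_x|\le|\tilde\psi_x(h)|+2\sqrt{d_x}\int_0^h(W\circ T^{h'})^{1/2}dh' .
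\]
Divide by the square root of
$\max(e^{2\theta},d_x)\ge\max(e^{2\theta},\tilde d_x(h))$ and square. The claim
follows because
$\tilde\psi_x^2/\max(e^{2\theta},\tilde d_x)=Q_x(\theta+h)\circ T^h$.
\end{proof}

The second lemma bounds the effect of changing one bond, even at a resonance.

\begin{lemma}\label{bond}
Change the hopping element of the bond $\langle x,y\rangle$ by $\tau$, and mark
the new quantities by primes. For every real $\theta$,
\begin{equation}
 |d_o-d_o'|\le2(1+\tau^2)
 \bigl[Q_x(\theta)+Q_y(-\theta)+Q'_x(\theta)+Q'_y(-\theta)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be on the sublattice of $o$. The resolvent identity gives
\begin{equation}\label{dod}
 d_o-d_o'=\tau(\psi_x\psi_y'+\psi_y\psi_x')
\end{equation}
and
\[
 \begin{pmatrix}\psi_x\\ \psi_y\end{pmatrix}
 =N\begin{pmatrix}\psi'_x\\ \psi'_y\end{pmatrix},\qquad
 N=\begin{pmatrix}1+\tau R_{yx}&\tau d_x\\-\tau d_y&1+\tau R_{yx}\end{pmatrix}.
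\]
The $2\times2$ blocks of $R$ and $R'$ on $\{x,y\}$ are related by the same
matrix $N$. This gives $d_x'=d_x/\det N$ and $d_y'=d_y/\det N$. Exchanging the
two configurations if necessary, we assume $d_x'\le d_x$ and $d_y'\le d_y$.

The variables $X=\psi_x/\sqrt{d_x}$ and $Y=\psi_y/\sqrt{d_y}$ transform by a
rotation,
\[
 X=X'\cos\vartheta+Y'\sin\vartheta,\qquad Y=Y'\cos\vartheta-X'\sin\vartheta,
\]
with $\sin\vartheta=\tau\sqrt{d_xd_y'}=\tau\sqrt{d_x'd_y}$. The right side of
Eq.~(\ref{dod}) equals $(XY'+YX')\sin\vartheta$, and so
\begin{align}
 d_o-d_o'&=X^2-X'^2=Y'^2-Y^2,\label{rot1}\\
 d_o-d_o'&=2\tau\psi_y\psi_x'+(X^2+Y^2)\sin^2\vartheta\notag\\
 &=2\tau\psi_x\psi_y'-(X^2+Y^2)\sin^2\vartheta.\label{rot2}
\end{align}
These relations are unchanged if $\psi_x,\sqrt{d_x}$ are multiplied by
$e^{-\theta}$ and $\psi_y,\sqrt{d_y}$ by $e^{\theta}$, in both configurations.
We may therefore take $\theta=0$, so that $Q_x=X^2\min(1,d_x)$ and
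$Q_y=Y^2\min(1,d_y)$.

If $d_x'\ge1$, Eq.~(\ref{rot1}) gives the bound $Q_x+Q_x'$. The case
$d_y'\ge1$ is the same. If $d_x,d_y\ge1$, it gives the bound
$X^2+Y^2=Q_x+Q_y$.

In the remaining case $d_x',d_y'<1$ and, say, $d_y<1$. Then
$|2\tau\psi_y\psi_x'|\le|\tau|(Q_y+Q_x')$. Also
$\sin^2\vartheta\le\min(1,\tau^2d_x,\tau^2d_y)$, so that
$(X^2+Y^2)\sin^2\vartheta\le(1+\tau^2)(Q_x+Q_y)$. The first form of
Eq.~(\ref{rot2}) proves the claim. If $d_x<1$ instead, use the second form.
\end{proof}

\subsection{The cost of a gauge transformation}

Fix an integer $k$ and then a small $\varepsilon>0$. We introduce the lengths
\begin{equation}
 \ell=\eta^{-\varepsilon},\quad r=\eta^{-\nu_*/2},\quad b=r^{1/k},\quad
 r_i=\ell^{20}b^{\,k-i}\quad(0\le i\le k).
\end{equation}
All estimates below hold for sufficiently small $\eta$, uniformly in the
subgraph. A quantity is \emph{negligible} if it is $O(\eta^n)$ for every $n$.
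We write $A\lesssim B$ if $A\le\ell^{C}B$ up to a negligible term, with $C$
depending only on $k$.

For a site $x$ and $1\le i\le k$, let $F_i(u)$ equal $1$ for $|u-x|\le2r_i$,
vanish for $|u-x|\ge r_{i-1}$, and be linear in $\ln|u-x|$ in between. In each
cluster of frozen bonds choose one site, and let $\bar u$ be the chosen site in
the cluster of $u$. Let $\rho_u$ be the largest distance from $u$ to a site of
its cluster. Define
\begin{equation}
 f_i(u)=F_i(\bar u),\qquad
 \mathcal E_i=\sum_{\langle u,v\rangle}[f_i(u)-f_i(v)]^2,\qquad
 v_i=\frac1{I\mathcal E_i}.
\end{equation}

\begin{lemma}\label{profile}
There are absolute constants $C_0,\delta_0$ such that the following holds
outside an event of negligible probability. We have $\rho_u\le\ell$ whenever
$|u-o|\le2/\eta$, and
\begin{equation}\label{vi}
 g\ln b\le v_i\le C\ln b
\end{equation}
for all $i$ and all $x$ with $|x-o|\le1/\eta$.
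\end{lemma}

\begin{proof}
Counting self-avoiding paths gives
$\mathbb P(\rho_u>n-1)\le4\cdot3^{n-1}\delta^n$. For $\delta\le1/10$ this
proves the first claim and also $\av\rho_u^2\le C\delta$.

Let $\mathcal E^0$ be the sum $\mathcal E_i$ with $F_i$ in place of $f_i$.
Comparison with $\kappa\int|\nabla F_i|^2$ gives
$\mathcal E^0\ln b\to2\pi\kappa$. Let $c_u$ be the supremum of
$|\nabla F_i|^2$ within distance $\ell+1$ of $u$. Then $c_u\le\ell^{-40}$ and
$\sum_uc_u\le C/\ln b$. When the first claim holds, the triangle inequality
gives
\[
 \bigl|\sqrt{\mathcal E_i}-\sqrt{\mathcal E^0}\bigr|^2
 \le C\sum_uc_u\min(\rho_u,\ell)^2 .
\]
The last sum has mean at most $C\delta/\ln b$. It splits into $O(\ell^2)$ sums
of independent terms. By Hoeffding's inequality, each of these is within
$\ell^{-3}$ of its mean, except with negligible probability. Hence
\[
 \bigl|(\mathcal E_i\ln b/2\pi\kappa)^{1/2}-1\bigr|\le C_0\sqrt\delta
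\]
with an absolute $C_0$. Choose $\delta_0\le1/10$ with
$C_0\sqrt{\delta_0}\le1/2$, and take a union bound over $x$ and $i$.
\end{proof}

We now condition on a frozen set with these properties, on the frozen hopping
elements, and on all $t_e^0$. The remaining variables have the density
$P(\omega)=\prod_eq(\omega_e)$.

Let $T_i^h$ be the transformation of Lemma~\ref{gauge} with $f=f_i$. It leaves
the frozen bonds unchanged, and acts on the active ones as a translation
$\omega_e\mapsto\omega_e+ha_e$. Here $\sum_ea_e^2=\mathcal E_i$ and
$|a_e|\le\ell^{-19}$. Different values of $i$ involve disjoint sets of bonds,
and none of these bonds touches $x$. Put
\begin{equation}
 s_i=v_i\sum_ea_eV'(\omega_e).
\end{equation}
This variable measures the rise of the gauge surface across the $i$-th annulus.

\begin{lemma}\label{cost}
Outside an event of negligible probability, $|s_i|\le\ell$ and
\begin{equation}\label{ratio}
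 \ln\frac{P(\omega)}{P(T_i^h\omega)}=\frac{(s_i+h)^2-s_i^2}{2v_i}+o(1)
\end{equation}
uniformly in $0\le h\le2\ell$.
\end{lemma}

\begin{proof}
For centered i.i.d.\ variables $Z_e$ and $p\ge2$, the Marcinkiewicz--Zygmund
inequality gives
$\|\sum_ec_eZ_e\|_p\le C_p\|Z\|_p(\sum_ec_e^2)^{1/2}$. Since $p$ is arbitrary,
the bounds
\[
 |s_i|\le\ell,\qquad \Bigl|\sum_ea_e^2[V''(\omega_e)-I]\Bigr|\le\ell^{-10}
\]
fail with negligible probability. By Eq.~(\ref{V}), we may also assume that
every $\omega_e$ with $a_e\ne0$ is at least $1/\ell$ away from $\omega_\pm$.
The shifted variables then stay in the interval, and $|V'''|\le C\ell^4$ along
the shift. Taylor expansion gives
\[
 \sum_e[V(\omega_e+ha_e)-V(\omega_e)]
 =\frac{hs_i}{v_i}+\frac{h^2}{2v_i}+O(\ell^{-8}). \qedhere
\]
\end{proof}

\subsection{Current and absorption}

For a bond $e=\langle x,y\rangle$ of the subgraph, with $x$ on the sublattice
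of $o$, define the current $j_e=t_e\psi_x\psi_y$. Let
$W_i(x)=\sum_{|u-x|\le2r_{i-1}}p_u$.

\begin{lemma}\label{current}
If $e$ is active and $3r_0\le|x-o|\le1/\eta$, then
\begin{equation}\label{key}
 |\av j_e|\lesssim\sum_{i=1}^kb^{2i}\,\av W_i(x).
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~(\ref{dod}), $j_e=-\frac12\partial d_o/\partial\omega_e$. Integration
by parts gives
\[
 \av j_e=-\tfrac12\av\bigl[V'(\omega_e)(d_o-d_o')\bigr],
\]
where $d_o'$ is computed with an independent copy of $\omega_e$. The event
$|V'(\omega_e)|>\ell$ contributes negligibly. Apply Lemma~\ref{bond} with
$\theta_0=s_1+\dots+s_k$, which does not depend on $\omega_e$. As active
hopping elements are bounded,
\begin{equation}\label{jQ}
 |\av j_e|\lesssim\av Q_x(\theta_0)+\av Q_y(-\theta_0).
\end{equation}

To bound the first term we raise the gauge surface one annulus at a time,
starting with the outermost. Put
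\[
 \alpha=\min(g,\sqrt g),\quad S=2\alpha\ln b,\quad K=b^{2\alpha^2/g}\le b^2,
\]
and let $\theta_i=iS+\sum_{n>i}s_n$ and $Q^{(i)}=Q_x(\theta_i)$. We claim that
\begin{equation}\label{step}
 \av Q^{(i-1)}\lesssim K\bigl[\av Q^{(i)}+\av W_i(x)\bigr].
\end{equation}

Since $Q\le1/\eta$, we can discard the exceptional event of Lemma~\ref{cost}.
If $s_i\ge S$, then $Q^{(i-1)}\le Q^{(i)}$. Otherwise $\lceil S-s_i\rceil$ is
an integer $h$ between $1$ and $2\ell$; call the corresponding event $A_h$. On
$A_h$ we have $\theta_{i-1}+h\ge\theta_i$, and $T_i^h$ does not change
$\theta_i$. Lemma~\ref{gauge} thus gives, on $A_h$,
\[
 Q^{(i-1)}\le2\,Q^{(i)}\circ T_i^h+8h\int_0^hW_i(x)\circ T_i^{h'}\,dh' .
\]
For $0\le h'\le h$ we have $s_i\le s_i+h'\le S+1$, and hence
$(s_i+h')^2-s_i^2\le(S+1)^2$. By Eqs.~(\ref{vi}) and (\ref{ratio}),
$P(\omega)\le CK\,P(T_i^{h'}\omega)$ on $A_h$. A change of variables therefore
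gives
\[
 \av\bigl[1_{A_h}\,Z\circ T_i^{h'}\bigr]\le CK\,\av Z
\]
for every $Z\ge0$. Summing over $h$ proves Eq.~(\ref{step}).

After $k$ steps we are left with $K^k\av Q^{(k)}$. Now
$Q^{(k)}\le e^{-2kS}p_x/\eta$, and Eq.~(\ref{nustar}) is equivalent to
$1/\nu_*=1+2\alpha-\alpha^2/g$. So
\[
 K^kQ^{(k)}\le\eta^{-1}r^{2\alpha^2/g-4\alpha}p_x=r^2p_x\le b^{2k}W_k(x).
\]
This bounds $\av Q_x(\theta_0)$ by the right side of Eq.~(\ref{key}).

For $y$ we use the same functions $f_i$, which also equal $1$ at $y$. Since $y$
is on the other sublattice, $\phi$, $a_e$ and $s_i$ all change sign. The same
argument therefore bounds $\av Q_y(-\theta_0)$.
\end{proof}

\begin{lemma}\label{disc}
Let $\nu_*<\nu'<1$, $\mu=\eta^{\nu'}$ and $L=20|\ln\eta|/\mu$. For small $\eta$
and every subgraph of the disc $|u-o|\le L$, the full disorder average
satisfies
\begin{equation}
 \av|G_{uo}(i\eta)|\le3\eta^9\qquad\text{for } |u-o|>L-1 .
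\end{equation}
\end{lemma}

\begin{proof}
Choose $k$ with $\nu_*(1+1/k)<\nu'$, and condition as above. Use the weight
\[
 \chi_u=\exp\bigl[\mu\max(|\bar u-o|-4r_0,0)\bigr]\le2\eta^{-20}.
\]
Multiplying $(\eta+D)\psi=|o\rangle$ by $\chi\psi$ gives
\begin{equation}\label{balance}
 \sum_u\chi_up_u=d_o-\sum_{e=\langle x,y\rangle}(\chi_x-\chi_y)j_e .
\end{equation}
Only active bonds with $|x-o|\ge3r_0$ contribute, and
$|\chi_x-\chi_y|\le4\mu\ell\chi_x$. For small $\varepsilon$ we have
$\mu r_0\to0$, so $\chi_x\le2\chi_u$ whenever $|u-x|\le2r_0$. Each $p_u$ occurs
in $O(r_{i-1}^2)$ of the sums $W_i(x)$, and
$b^{2i}r_{i-1}^2=\ell^{40}r^2b^2$ for every $i$. Lemma~\ref{current} gives
\[
 \sum_e|\chi_x-\chi_y|\,|\av j_e|\lesssim\mu r^2b^2\sum_u\chi_u\av p_u .
\]
Here $\mu r^2b^2=\eta^{\nu'-\nu_*(1+1/k)}$ is a positive power of $\eta$.
Choose $\varepsilon$ so small that it dominates the factor $\ell^C$.
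Eq.~(\ref{balance}) then implies $\sum_u\chi_u\av p_u\le3/\eta$.

For $|u-o|>L-1$ we have $\chi_u\ge\eta^{-20}/2$, and so
$\av\psi_u^2\le6\eta^{18}$. The frozen sets excluded in Lemma~\ref{profile}
contribute negligibly, because $|\psi_u|\le1/\eta$.
\end{proof}

\section{Results and discussion}

\begin{theorem}
Let $\nu_*<\nu<1$, with $\nu_*$ given by Eq.~(\ref{nustar}). There is
$\eta_0>0$ such that
\begin{equation}\label{main}
 \av|G_{xy}(i\eta)|\le\eta^{-1}\exp\bigl(1-\eta^{\nu}|x-y|\bigr)
\end{equation}
for all $0<\eta<\eta_0$, all finite subgraphs, and all sites $x,y$.
\end{theorem}

\begin{proof}
We iterate Lemma~\ref{disc}, with $\nu_*<\nu'<\nu$, by the decoupling method of
Ref.~\cite{ASFH}. Let $B$ and $B'$ be the discs of radii $L$ and $L+1$ around
$x$. Let $G^{\rm in}$ and $G^{\rm out}$ be the resolvents of $H$ restricted to
$B$ and to the complement of $B'$. For $y\notin B'$, two uses of the resolvent
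identity give
\[
 G_{xy}=\sum G^{\rm in}_{xu}\,t_{uu'}\,G_{u'v}\,t_{vv'}\,G^{\rm out}_{v'y}.
\]
The sum runs over bonds $\langle u,u'\rangle$ leaving $B$ and
$\langle v,v'\rangle$ leaving $B'$. Bound $|G_{u'v}|$ by $1/\eta$. The other
four factors depend on disjoint sets of bonds and are independent.

Let $\Phi(n)\le1/\eta$ be the supremum of $\av|G_{xy}|$ over all finite
subgraphs and all pairs with $|x-y|\ge n$. For $n\ge L+2$,
\[
 \Phi(n)\le CL^2\eta^8\,\Phi(n-L-2)\le e^{-1}\Phi(n-L-2).
\]
Since $L+2\le\eta^{-\nu}$ for small $\eta$, Eq.~(\ref{main}) follows.
\end{proof}

The bound extends to infinite subgraphs. Bonds with very large $|t|$ do not
percolate, so $H$ is almost surely essentially self-adjoint on finitely
supported vectors. The finite-volume resolvents then converge, and Fatou's
lemma applies. Define the localization length at complex energy by
$1/\xi(z)=\liminf_{|x|\to\infty}(-\ln\av|G_{0x}(z)|)/|x|$. We obtain
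\begin{equation}\label{xi}
 \limsup_{\eta\to0}\frac{\ln\xi(i\eta)}{\ln(1/\eta)}\le\nu_*<1 .
\end{equation}

The TMM length $\lambda_M$ is the almost sure decay length of $G$ along a strip
of width $M$. By the Borel--Cantelli lemma, $\lambda_M(i\eta)\le\eta^{-\nu}$
for hard-wall strips of every width. The same holds for periodic strips of
circumference at least $3\eta^{-\nu}$, since the iteration uses only planar
discs.

Table~\ref{tab} lists the values of $\nu_*$, which are obtained as follows. For
the logarithmic distribution, fix a splitting at $w=1$ and rescale $\ln t$ by
$w$. This divides $I$ by $w^2$. Thus $g=c_1w^2$ with $c_1>0$, and
$\nu_*\le C/w$.

For the centered Gaussian and the log-normal distribution, take for $q$ the
density of $\ln|t|$ on $(-n,n)$, multiplied by
$\exp[-1/(n+\omega)-1/(n-\omega)]$ and normalized. As $n\to\infty$, dominated
convergence shows that $\delta\to0$ and that $I$ tends to the Fisher
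information of $\ln|t|$. This is $2$ for a centered Gaussian $t$, and
$1/\sigma^2$ for a Gaussian $\ln t$ of variance $\sigma^2$. The theorem
therefore holds with $g=1/(4\pi\kappa)$ and $g=\sigma^2/(2\pi\kappa)$,
respectively.

\begin{table}[ht]
\caption{\label{tab}Proven upper bounds $\nu_*$, rounded up, and the exponents
fitted at real energies in Ref.~\cite{ER02}. The two fitted values for the
logarithmic distribution belong to $w=2$ and $w=6$.}
\centering\small
\begin{tabular}{lcccc}
\hline
 &\multicolumn{2}{c}{square lattice}&\multicolumn{2}{c}{honeycomb lattice}\\
disorder & bound & fit & bound & fit\\
\hline
box, $c=0$ & $<1$ & $0.317$ & $<1$ & $0.290$\\
Gaussian, $c=0$ & $0.927$ & $0.303$ & $0.879$ & $0.273$\\
$\ln t$ uniform & $<1$, $\le C/w$ & $0.357$, $0.232$
                & $<1$, $\le C/w$ & $0.604$, $0.238$\\
$\ln t$ Gaussian, $\sigma^2\ge2\pi$ & $1.254/\sigma$ & -- & $0.953/\sigma$ & --\\
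\hline
\end{tabular}
\end{table}

The theorem also controls energies close to the real axis.

\begin{corollary}\label{complex}
Let $\nu_*<\nu<1$. For $z=E+i\eta$ with $\eta>0$ and $|z|<\eta_0/2$,
\begin{equation}\label{cor1}
 \av|G_{xy}(z)|\le\frac{2e}{\eta}\exp\bigl(-c\,\eta|z|^{\nu-1}|x-y|\bigr),
\end{equation}
where $c>0$ is a constant.
\end{corollary}

\begin{proof}
By symmetry take $E\ge0$. In the quadrant ${\rm Re}\,z'>0$,
${\rm Im}\,z'>\eta/2$, the function $\ln\av|G_{xy}(z')|-\ln(2e/\eta)$ is
subharmonic and negative. By the theorem it is at most $-(|z|/2)^\nu|x-y|$ on
the boundary segment from $i|z|/2$ to $2i|z|$. The map
$z'\mapsto(z'-i\eta/2)^2$ and the Poisson formula show that this segment has
harmonic measure at least $c'\eta/|z|$ as seen from $z$. The maximum principle
gives Eq.~(\ref{cor1}).
\end{proof}

Reading $1/\eta$ as a time, Eq.~(\ref{cor1}) bounds the propagation speed at
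energy $E$ by $C|E|^{1-\nu}$, which vanishes at the band center.

For the real spectrum we use the sensitivity to boundary conditions, in the
spirit of Edwards and Thouless \cite{ET}. Let $H^+$ and $H^-$ describe the same
sample of $M\times M$ cells with periodic and antiperiodic boundary conditions.
Let $E_1^\pm\le E_2^\pm\le\dots$ be the moduli of their eigenvalues.

\begin{corollary}\label{levels}
Let $\nu_*<\nu<1$. There are $\zeta,E_0>0$ such that, with probability
$1-O(M^{-p})$ for every $p$, all levels with $M^{-1/\nu}\le E_n^+\le E_0$
satisfy
\begin{equation}\label{cor2}
 |E_n^--E_n^+|\le M^{-\zeta}E_n^+ .
\end{equation}
\end{corollary}

\begin{proof}
Take $\nu_*<\nu'<\nu$ and $\zeta=(1-\nu'/\nu)/3$. On a disc of radius $M/4$
around any site, $H^+$ and $H^-$ agree up to signs of the basis vectors.
Compare the diagonal elements of both resolvents with that of the disc. The
resolvent identity and Corollary~\ref{complex} give, with $\eta=|{\rm Im}\,z|$,
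\begin{equation}\label{trace}
 \av\bigl|{\rm tr}\,G^+(z)-{\rm tr}\,G^-(z)\bigr|
 \le CM^3\eta^{-2}\exp\bigl(-c\,\eta|z|^{\nu'-1}M\bigr).
\end{equation}

Let $M^{-1/\nu}/2\le E\le2E_0$ and $\Delta=M^{-\zeta}E/4$. Let $0\le f\le1$ be
smooth, equal to $1$ on $[-E,E]$ and to $0$ outside $(-E-\Delta,E+\Delta)$,
with $|f^{(n)}|\le C_n\Delta^{-n}$. The Helffer--Sj\"ostrand formula \cite{Dav}
states that $f(H)=\pi^{-1}\int\bar\partial\tilde f(z)\,G(z)\,d^2z$. For any
$n$, the extension $\tilde f$ can be chosen with support in $|z|\le2E$,
$\eta\le\Delta$, and with
$|\bar\partial\tilde f|\le C_n\Delta^{-1}(\eta/\Delta)^n$.

For $\eta\ge M^{-\zeta}\Delta$, the exponential in Eq.~(\ref{trace}) is at most
$\exp(-c'M^{\zeta})$. The remaining region contributes an arbitrarily large
negative power of $M$ when $n$ is large. Hence
$|{\rm tr}f(H^+)-{\rm tr}f(H^-)|<1$ with the stated probability, simultaneously
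for all $E$ in a geometric grid of ratio $1+M^{-\zeta}/4$.

Suppose that Eq.~(\ref{cor2}) fails for the $n$-th level. Then some grid
interval $[E,E+\Delta]$ lies between $E_n^+$ and $E_n^-$. One of the two traces
is at least $n$ and the other at most $n-1$, a contradiction.
\end{proof}

In the FSS picture, levels respond strongly to the boundary conditions when
$\xi(E)$ is comparable to $M$. Under Eq.~(\ref{power}) this happens at
$|E|\sim M^{-1/\nu}$. Corollary~\ref{levels} shows that an exponent defined by
this window is at most $\nu_*$.

Two features of the fits in Refs.~\cite{ER02,ER04} thus have exact counterparts
which cannot be finite-size effects. First, the exponent becomes small at
strong disorder. Second, it is below the value $2/d=1$ of the Chayes criterion
\cite{CCFS}, here at every disorder strength. This does not contradict
Ref.~\cite{CCFS}, which concerns transitions driven by a parameter of the
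disorder distribution.

Several questions remain open. We have not shown that $\xi(E)$ is finite on the
real axis. Identifying our exponents with the one fitted to real-energy TMM
data therefore requires the usual hypothesis of a single diverging length. We
have also proved no lower bound on $\xi$, and $\nu_*$ is presumably not
optimal. For a pure random vector potential of strength $g$, the predicted value
of $1/\nu$ is $1+2g$ for $g\le1$ and $4\sqrt g-1$ for $g\ge1$
\cite{LFSG,MDH}. Equation~(\ref{nustar}) has the same two regimes, with smaller
coefficients. On the lattice, the RG further predicts that $g$ grows without
bound with the length scale, so that $\nu=0$ asymptotically. Our argument uses
only the bare value of $g$ and does not capture this growth.

\begin{thebibliography}{99}
\bibitem{AALR} E. Abrahams, P. W. Anderson, D. C. Licciardello and
T. V. Ramakrishnan: Phys. Rev. Lett. \textbf{42} (1979) 673.
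\bibitem{And} P. W. Anderson: Phys. Rev. \textbf{109} (1958) 1492.
\bibitem{OAI} OpenAI: \emph{Pure-Point Spectrum for the Two-Dimensional
Anderson Model at Every Positive Disorder}, preprint (2026),
github.com/openai/math.
\bibitem{GW} R. Gade and F. Wegner: Nucl. Phys. B \textbf{360} (1991) 213.
\bibitem{Gade} R. Gade: Nucl. Phys. B \textbf{398} (1993) 499.
\bibitem{FC} M. Fabrizio and C. Castellani: Nucl. Phys. B \textbf{583} (2000) 542.
\bibitem{MDH} O. Motrunich, K. Damle and D. A. Huse: Phys. Rev. B \textbf{65}
(2002) 064206.
\bibitem{MRF} C. Mudry, S. Ryu and A. Furusaki: Phys. Rev. B \textbf{67} (2003) 064202.
\bibitem{ER02} A. Eilmes and R. A. R\"omer: arXiv:cond-mat/0209058.
\bibitem{ER04} A. Eilmes and R. A. R\"omer: arXiv:cond-mat/0404089.
\bibitem{MS} P. Marko\v{s} and L. Schweitzer: arXiv:1004.1532.
\bibitem{CT} J. M. Combes and L. Thomas: Commun. Math. Phys. \textbf{34} (1973) 251.
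\bibitem{Pf} C.-E. Pfister: Commun. Math. Phys. \textbf{79} (1981) 181.
\bibitem{KP} G. Kozma and R. Peled: arXiv:1911.08579.
\bibitem{Sab} C. Sabot: arXiv:1907.07949.
\bibitem{ISV} D. Ioffe, S. Shlosman and Y. Velenik: Commun. Math. Phys.
\textbf{226} (2002) 433.
\bibitem{ASFH} M. Aizenman, J. H. Schenker, R. M. Friedrich and D. Hundertmark:
Commun. Math. Phys. \textbf{224} (2001) 219.
\bibitem{ET} J. T. Edwards and D. J. Thouless: J. Phys. C \textbf{5} (1972) 807.
\bibitem{Dav} E. B. Davies: \emph{Spectral Theory and Differential Operators}
(Cambridge University Press, 1995), Chap.~2.
\bibitem{CCFS} J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer:
Phys. Rev. Lett. \textbf{57} (1986) 2999.
\bibitem{LFSG} A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein:
Phys. Rev. B \textbf{50} (1994) 7526.
\end{thebibliography}

\end{document}
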